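\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of an autoconvolution bound]{A short proof of a lower bound on the supremum of autoconvolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matolcsi and Vinuesa showed, with the help of a computer, that the
autoconvolution of a probability density on $[-\frac14,\frac14]$ has
supremum at least $1.2748$. We give a short, self-contained proof of
the slightly stronger bound $1.278$. It uses a single kernel function,
the logarithm, and can be checked entirely by hand.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal F$ be the class of probability densities that vanish
outside $[-\frac14,\frac14]$. How flat can the autoconvolution
$f\ast f$ of such a density be? In other words, how small is
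$$S=\inf_{f\in\mathcal F}\|f\ast f\|_\infty\,?$$
The problem goes back to Schinzel and Schmidt \cite{sch}, and the
constant $S$ governs the size of the largest $g$-Sidon sets in
$\{1,\dots,N\}$ for large $g$ (see \cite{crv}).

\medskip

Building on work of Yu \cite{yu} and of Martin \& O'Bryant
\cite{martin}, Matolcsi and Vinuesa \cite{mv} proved $S\ge1.2748$.
Their proof involves Fourier series of two different periods, a kernel
whose Fourier coefficients are Bessel values, a cosine polynomial with
119 numerically optimized coefficients, and a separate estimate for
the first Fourier coefficient of $f$. The later bounds rest on larger
computations. Cloninger and Steinerberger \cite{cs} reached $1.28$ by
a case analysis taking about 20,000 CPU hours, which Ivanisvili and
Xie \cite{ix} refined to $1.2802$. Kim and Pilanci \cite{kp} obtained
$1.2937$ from a semidefinite program.\footnote{We also recall an
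announcement by Piterbarg, Bajaj and Vincent of the computer-assisted
bound $1.292$, based on mixing the kernel of \cite{martin} at several
scales. We have not been able to consult it.}

\medskip

The purpose of this note is a simpler proof of the theorem of
\cite{mv}, given in Section \ref{bound}. From \cite{yu,martin} we keep
the idea of integrating the sum of the autoconvolution and the
autocorrelation against a kernel. What is new is that the kernel is a
logarithm, spread over the whole support of $f\ast f$. All the
constants can then be found exactly, and none of the ingredients of
\cite{mv} listed above is needed. The outcome is the inequality
$$\log S+\sqrt{S-1}\ \ge\ \log16-2,$$
which gives $S\ge1.278$. A closing remark, not needed for the theorem,
shows that a power in place of the logarithm gives $S\ge1.286$, again
by hand. We do not reach the record of \cite{kp}.

\section{Notation}\label{notation}

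For $f\in\mathcal F$ we write, as in \cite{martin,mv},
$$f\ast f(x)=\int f(t)f(x-t)\,dt,\qquad
f\circ f(x)=\int f(t)f(x+t)\,dt.$$
Both are probability densities on $I=[-\frac12,\frac12]$. We put
$M=\|f\ast f\|_\infty$. Since $I$ has length 1, we have $M\ge1$.

\medskip

Our kernel is the nonnegative function
$$K(x)=-\log|2x|\qquad(x\in I).$$
From $\int_0^1(-\log t)\,dt=1$ and $\int_0^1\log^2t\,dt=2$ we get
\begin{equation}\label{moments}
\int_IK=1,\qquad\int_I(K-1)^2=1.
\end{equation}

\section{A simple lower bound}\label{bound}

The proof consists of the three estimates below. The first is the
rearrangement argument that \cite[Lemma 3.4]{mv}, following Green
\cite{green}, applies to the cosine. The second is the argument of
\cite[Lemma 3.2]{martin}. The third is the classical fact that a
segment has logarithmic capacity equal to a quarter of its length
(see e.g.\ \cite{ransford}), and it comes from the well-known
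Chebyshev expansion of the logarithm. We prove all three in full.

\begin{lemma}\label{three}
If $f\in\mathcal F$ and $M<\infty$, then
\begin{align}
\int_I(f\ast f)K&\le1+\log M,\label{sum}\\
\int_I(f\circ f)K&\le1+\sqrt{M-1},\label{diff}\\
\int_I(f\ast f+f\circ f)K&\ge\log16.\label{energy}
\end{align}
\end{lemma}

\begin{proof}
Let $h$ equal $M$ for $|x|\le\frac1{2M}$ and $0$ elsewhere. Then
$(h-f\ast f)(K-\log M)\ge0$ almost everywhere on $I$, since both
factors are $\ge0$ for $|x|\le\frac1{2M}$ and $\le0$ otherwise. As $h$
and $f\ast f$ both have integral 1, this gives \eqref{sum}:
$$\int_I(f\ast f)K\le\int_IhK=M\int_0^{1/M}(-\log t)\,dt=1+\log M.$$

\medskip

The Fourier coefficients of $f\ast f$ and $f\circ f$ on $I$ are
$\hat f(j)^2$ and $|\hat f(j)|^2$, where
$\hat f(j)=\int f(x)e^{-2\pi ijx}\,dx$. They have equal moduli, so by
Parseval's theorem $\int(f\circ f)^2=\int(f\ast f)^2\le M$. Thus
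$\int_I(f\circ f-1)^2\le M-1$, and \eqref{diff} follows from
\eqref{moments} and the Cauchy--Schwarz inequality:
$$\int_I(f\circ f)K=1+\int_I(f\circ f-1)(K-1)\le1+\sqrt{M-1}.$$

\medskip

The left side of \eqref{energy} equals
\begin{equation}\label{double}
\iint\bigl(K(x+y)+K(x-y)\bigr)f(x)f(y)\,dx\,dy.
\end{equation}
Write $x=\frac14\cos\theta$ and $y=\frac14\cos\varphi$ with
$\theta,\varphi\in[0,\pi]$. Then
$4|x^2-y^2|=\frac14|\sin(\theta+\varphi)\sin(\theta-\varphi)|$, that is,
$$K(x+y)+K(x-y)=\log16-\log|2\sin(\theta+\varphi)|
-\log|2\sin(\theta-\varphi)|.$$
For $0<r<1$ we have $|1-re^{2it}|^2=(1-r)^2+4r\sin^2t\ge4r\sin^2t$,
and so
$$-\log|2\sin t|\ \ge\ \tfrac12\log r-\log|1-re^{2it}|
=\tfrac12\log r+\sum_{n\ge1}\frac{r^n}{n}\cos2nt.$$
Adding the cases $t=\theta+\varphi$ and $t=\theta-\varphi$, we find
$$K(x+y)+K(x-y)\ \ge\ \log(16r)
+\sum_{n\ge1}\frac{2r^n}{n}\cos2n\theta\,\cos2n\varphi.$$
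The series converges uniformly, and the integral of each term against
$f(x)f(y)$ is a square times $2r^n/n$. Hence \eqref{double} is at
least $\log(16r)$. Letting $r\to1$ proves \eqref{energy}.
\end{proof}

\begin{theorem}\label{main}
If $f$ is nonnegative, supported in $[-\frac14,\frac14]$, and
$\int f=1$, then $\|f\ast f\|_\infty>1.278$. In particular,
$S\ge1.2748$.
\end{theorem}

\begin{proof}
We may assume $M<\infty$. By Lemma \ref{three},
$$\log M+\sqrt{M-1}\ \ge\ \log16-2=0.77258\ldots$$
If $M\le1.278$, the left side is at most
$$\log1.278+\sqrt{0.278}<0.24530+0.52726=0.77256,$$
a contradiction.
\end{proof}

For the constant of \cite{mv}, three decimals suffice. The inequality
$\log(1+t)\le t-\frac{t^2}2+\frac{t^3}3$ gives $\log1.275<0.245$, and
$\sqrt{0.275}<0.525$. The sum $0.770$ is below
$4\cdot0.693-2=0.772$.

\bigskip

{\bf Remark.} In \cite{mv} the limit of the method is estimated at
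about $1.276$. That estimate concerns the kernel used there, and other
kernels do better. If one is willing to quote a classical formula, the
proof above also passes the bounds of \cite{cs,ix}.

Let $0<s<\frac12$ and $K_s(x)=(1-s)|2x|^{-s}$. Then $\int_IK_s=1$ and
$\int_I(K_s-1)^2=s^2/(1-2s)$. The proofs of \eqref{sum} and
\eqref{diff}, with the level $K_s(\frac1{2M})$ in place of $\log M$,
give
$$\int_I(f\ast f)K_s\le M^s,\qquad
\int_I(f\circ f)K_s\le1+s\sqrt{\frac{M-1}{1-2s}}.$$
In place of \eqref{energy} we use the Riesz energy of a segment
(P\'olya and Szeg\H{o} \cite{ps}; see also \cite[Chapter II]{landkof}):
for $0<s<1$, every probability measure $\mu$ on $[-1,1]$ satisfies
$$\iint\frac{d\mu(t)\,d\mu(t')}{|t-t'|^s}\ \ge\
W_s=\frac{\Gamma(1+\frac s2)\,\Gamma(\frac{1-s}2)}{\sqrt\pi}.$$
As observed in \cite{mv}, only the symmetrization
$g(x)=\frac12(f(x)+f(-x))$ matters here. After the substitution
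$t=4x$, $t'=4y$ we obtain
\begin{align*}
\int_I(f\ast f+f\circ f)K_s&=2\iint K_s(x-y)g(x)g(y)\,dx\,dy\\
&\ge2(1-s)\,2^sW_s.
\end{align*}
Therefore
\begin{equation}\label{riesz}
1+M^s+s\sqrt{\frac{M-1}{1-2s}}\ \ge\ 2(1-s)\,2^sW_s.
\end{equation}
The duplication formula gives
$2^sW_s=4^s\,\Gamma(1-s)\Gamma(1+\frac s2)/\Gamma(1-\frac s2)$. From
$\log\Gamma(1-z)=\gamma z+\sum_{k\ge2}\zeta(k)z^k/k$ we then get
\begin{align*}
\log(2^sW_s)&=s\log4+\sum_{k\ge2}\frac{\zeta(k)}k
\Bigl(1+(-2)^{-k}-2^{-k}\Bigr)s^k\\
&\ge s\log4+\frac{\zeta(2)}2s^2+\frac{\zeta(3)}4s^3.
\end{align*}
For $s=\frac18$ the last expression exceeds $0.18672$. So
$2^sW_s>1.20528$, and the right side of \eqref{riesz} exceeds
$2.10924$. If $M\le1.286$, the left side is less than
$1+1.032+0.0772=2.1092$. Hence $M>1.286$ for every $f\in\mathcal F$.

\end{document}
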